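\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Junction conditions, absorption and instability of gravitational waves at general walls in Chern-Simons gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study gravitational waves in linearized Chern-Simons (CS) gravity when the coupling field $\theta$ forms a planar wall of general shape, in two situations: (i) a wall of vanishing thickness and (ii) a wall of finite thickness. In the first case we prove that the junction conditions do not depend on the shape, as long as the total variation of $\theta$ stays bounded. The metric is continuous, and the self-adjoint extension previously proposed for a sharp wall is never obtained. In the second case we continue the scattering problem beyond the ghost frequency, where the wave is absorbed at critical layers. Our main result is that every nontrivial wall, in a class containing the linear layer and the axion kink, supports infinitely many exponentially growing modes. Their frequencies are tied to the transmission amplitude by an exact sum rule. For a weakly coupled wall with two critical layers the growth rate is $\ln 2$ divided by an explicit effective thickness, and it does not vanish with the coupling. All these modes occur at frequencies where the CS term is at least comparable to the Einstein term.
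\end{abstract}

\keywords{Chern-Simons gravity; gravitational waves; junction conditions; linear instability.}

\section{Introduction}

Chern-Simons (CS) gravity adds to the Einstein-Hilbert action the Pontryagin density multiplied by a scalar field $\theta$ \cite{Jackiw,AY}. A constant $\theta$ drops out of the field equations, so the new effects are located where $\theta$ varies. Planar walls between two constant values of $\theta$ appear in two rather different settings. They model the surface of a topological superconductor \cite{Wang,Ryu}, and they describe axion domain walls in cosmology \cite{KST}.

The scattering of gravitational waves by such walls was studied by Mart\'{i}n-Ruiz and Urrutia \cite{MU}. For a sharp step of height $\tilde\theta$, the wave equation contains products of $\delta(z)$ and $\delta'(z)$ with discontinuous functions. Defining them by the averaging rule of Kurasov \cite{Kurasov}, they found a discontinuous metric and the amplitudes
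\begin{equation}
\mathcal T_{R/L}=\frac{4-\xi^2}{4+\xi^2},\qquad \mathcal R_{R/L}=\frac{\pm4i\xi}{4+\xi^2},\qquad \xi=\tilde\theta\,\omega^2\cos^2\alpha, \label{Kur}
\end{equation}
where $\omega$ is the frequency and $\alpha$ is the angle of incidence. They also solved a layer in which $\theta$ is linear in $z$. When its thickness goes to zero, the result is instead
\begin{equation}
\mathcal T_{R/L}=\frac{2}{2\mp i\xi},\qquad \mathcal R_{R/L}=\frac{\pm i\xi}{2\mp i\xi}. \label{Thin}
\end{equation}
This left open which formula, if either, describes a thin wall of any other shape.

Later, Kanno, Soda and Taniguchi \cite{KST} computed numerically the circular polarization produced by a $\tanh$ kink. Their analysis stops at the critical frequency above which one helicity is a ghost inside the wall. The kink has been solved analytically in Nieh-Yan gravity, which has no such ghost \cite{ST}. For homogeneous backgrounds, Dyda, Flanagan and Kamionkowski \cite{Dyda} argued that the CS ghost causes quantum vacuum decay but no classical runaway, except possibly in the nonlinear regime. Recently, Kobayashi \cite{Kobayashi} found in geometric optics that the ghost does become classically unstable when Weyl curvature mixes it with a dynamical scalar. Causality bounds on the coupling have also been derived \cite{Cassem}. We are not aware of a treatment of general wall profiles, or of a study of the stability of the walls.

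The aim of this paper is to supply both. We obtain four results.
\begin{itemize}
\item[(i)] Every family of walls that shrinks to a step with bounded total variation gives the amplitudes (\ref{Thin}). None gives (\ref{Kur}).
\item[(ii)] Above the critical frequency a smooth wall absorbs part of the wave, and we give the exact flux deficit.
\item[(iii)] Every nontrivial wall in the class of Sec.~\ref{Thick} has infinitely many exponentially growing modes, which obey an exact sum rule. Neither background curvature nor a dynamical scalar is needed.
\item[(iv)] The growth rates are found explicitly for thin walls and for weakly coupled walls.
\end{itemize}
Several ideas come from other fields. Absorption at a critical layer is classical in plasma physics and hydrodynamics \cite{Budden,Booker}. The sum rule is of the same type as the Bode integral for unstable systems \cite{FL}. The amplification of negative-energy waves between two mirrors is the mechanism of the black hole laser \cite{CJ}.

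The plan is the following. Section~\ref{CS} reduces the field equations to one ordinary differential equation, and Sec.~\ref{Models} defines the profiles. Section~\ref{Prop} deals with scattering and Sec.~\ref{Unstable} with the unstable modes. Orders of magnitude are given in Sec.~\ref{Pheno} and our conclusions in Sec.~\ref{Summary}. Three technical estimates are proved in the Appendix. We use the conventions of Ref.~\refcite{MU}, with signature $(-,+,+,+)$ and $\epsilon^{0123}=1$. The letter $C$ denotes positive constants that may change from line to line.

\section{Nondynamical CS Gravity}\label{CS}

\subsection{Basics}

The action is
\begin{equation}
\mathcal S=\frac{1}{16\pi G}\int d^4x\left(\sqrt{-g}\,R+\frac{\theta}{4}\,{}^{\ast}\!R\,R\right),
\end{equation}
with $\theta$ a prescribed function of dimension length squared. Minkowski space is a solution for every $\theta$. The consistency condition $\partial_\mu\theta\;{}^{\ast}\!R\,R=0$ is quadratic in the curvature, so it does not restrict the linear theory around that solution.

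\subsection{Linear theory}

Let $\theta=\theta(z)$. For transverse traceless perturbations with $h_{3\mu}=0$, the linearized field equations are \cite{MU}
\begin{equation}
\Box h^{\mu\nu}=\frac12\,\epsilon^{3\mu\rho\sigma}\left(\theta'\Box+\theta''\partial_z\right)\partial_\rho h^{\nu}{}_{\sigma}+(\mu\leftrightarrow\nu). \label{FE}
\end{equation}
The same equation governs the tensor modes of the dynamical theory when the back-reaction of the wall is neglected \cite{KST}. We take
\begin{equation}
h^{\mu\nu}=e^\mu e^\nu\,h(z)\,e^{i(qx-\omega t)},\qquad e^\mu=\left(\frac qk,\frac\omega k,\mp i,0\right),\qquad k^2=\omega^2-q^2, \label{Ansatz}
\end{equation}
where the upper and lower signs label the helicities $R$ and $L$. For an incident plane wave, $k=\omega\cos\alpha$. The operator $\epsilon^{3\mu\rho\sigma}\partial_\rho$ acts on $e_\sigma e^{i(qx-\omega t)}$ as multiplication by $\mp k$. Equation (\ref{FE}) therefore becomes
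\begin{equation}
(p\,h')'+k^2p\,h=0,\qquad p=1-kv(z),\qquad v=\mp\theta'. \label{Master}
\end{equation}
The two helicities differ only in the sign of $v$, and they are exchanged by $k\to-\bar k$ together with complex conjugation. We write $\vartheta=\int v\,dz=\mp\tilde\theta$.

We shall use the first-order form
\begin{equation}
h'=\frac kp\,u,\qquad u'=-kp\,h, \label{System}
\end{equation}
in which $h$ and $u$ are continuous even where $v$ jumps. Both helicities have $p>0$ when $k$ is real and $|k|$ is below the critical value
\begin{equation}
k_c=1/V,\qquad V=\sup|v|.
\end{equation}

\section{Nondynamical $\theta$-models}\label{Models}

\subsection{Thin wall model}\label{ThinModel}

A thin wall is the limit of any sequence of real integrable functions $v_n$ such that
\begin{equation}
\int|v_n|\,dz\le M,\qquad \int v_n\,dz\to\vartheta,\qquad \int_{|z|>\delta}|v_n|\,dz+\sup_{|z|>\delta}|v_n|\to0 \label{ThinHyp}
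\end{equation}
for some constant $M$ and every $\delta>0$. We assume no smoothness or monotonicity, and the shape may change with $n$.

\subsection{Thick wall model}\label{Thick}

We call a profile \emph{admissible} if $v$ is real, bounded and integrable, and the line splits into finitely many intervals in one of two ways:
\begin{itemize}
\item[(a)] on each interval, $v$ is continuous and is either strictly monotonic or zero;
\item[(b)] on each interval, $v$ is constant.
\end{itemize}
Type (a) includes the $\tanh$, error-function and arctangent kinks, the usual smooth steps of finite width, and wall-antiwall pairs with finitely many extrema of $\theta'$. Type (b) includes the surface layer of Ref.~\refcite{MU}. If $v$ is admissible, the rescaled profiles $v(z/d)/d$ satisfy (\ref{ThinHyp}) as $d\to0$.

\section{Propagation of Gravitational Waves}\label{Prop}

For real $k$ the coefficient $p$ can vanish, and a prescription is needed. We use the retarded one: we solve the problem for
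\begin{equation}
k=s+i\beta,\qquad \beta>0,
\end{equation}
and then let $\beta\to0^+$. For such $k$ we have $|p|\ge\beta/|k|$, so the functions
\begin{equation}
c_\pm=\tfrac12\left[(p-1)\pm(p^{-1}-1)\right]
\end{equation}
are integrable whenever $v$ is.

Let $h_\pm$ be the solutions with $e^{\mp ikz}(h_\pm,u_\pm)\to(1,\pm i)$ as $z\to\pm\infty$. In terms of $\mathcal A=\frac12e^{-ikz}(h_+-iu_+)$ and $\mathcal B=\frac12e^{-ikz}(h_++iu_+)$, the system (\ref{System}) reads
\begin{equation}
\begin{split}
\mathcal A(z)&=1-ik\int_z^\infty(c_+\mathcal A+c_-\mathcal B)\,dy,\\
\mathcal B(z)&=ik\int_z^\infty e^{2ik(y-z)}(c_-\mathcal A+c_+\mathcal B)\,dy.
\end{split}\label{Volterra}
\end{equation}
These Volterra equations are solved by iteration, and the solution is bounded in $z$ and analytic in $k$. The construction of $h_-$ is the mirror image. The Jost function
\begin{equation}
a(k)=\mathcal A(-\infty)=\frac{1}{2i}\,(h_-u_+-u_-h_+) \label{Jost}
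\end{equation}
is then analytic in the upper half-plane.

If $v$ has compact support, $h_+=ae^{ikz}+be^{-ikz}$ to the left of the wall, and the amplitudes are $\mathcal T=1/a$ and $\mathcal R=b/a$. If the wall has tails, we take the limit $\beta\to0^+$ on an interval outside which $|kv|\le1/2$. The tails are then crossed at real $k$, where (\ref{Volterra}) is regular.

The flux of a solution is $J=\Imag(\bar hu)$. Since $\Imag(k/p)=\beta/|p|^2$ and $\Imag(kp)=\beta(1-2sv)$, it satisfies
\begin{equation}
J'=-\beta\left[\frac{|h'|^2}{|k|^2}+(1-2sv)\,|h|^2\right]. \label{Flux}
\end{equation}
We denote by $J_\pm$ the fluxes of $h_\pm$. Expanding (\ref{Jost}) gives the identity $|a|^2+J_+J_-=\frac14|h_+\bar u_--u_+\bar h_-|^2$, and hence
\begin{equation}
|a|^2\ge-J_+J_- \label{Reverse}
\end{equation}
at every point $z$.

\subsection{Gravitational waves propagating through a thin wall}

\subsubsection{Boundary conditions}

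Consider a sequence satisfying (\ref{ThinHyp}), with $k$ in a compact subset of the upper half-plane. On $|z|>\delta$ the functions $c_\pm$ tend to zero in $L^1$, so the propagation there becomes free. On $|z|\le\delta$ we have $|k/p|\le C$ and $\int|kp|\,dz\le C$, so the solutions of (\ref{System}) with bounded data at one end are uniformly bounded.

The first equation in (\ref{System}) now shows that $h$ varies by $O(\delta)$ on this interval. The second one, $u'=-kh+k^2v_nh$, shows that $u$ changes by $k^2\vartheta h(0)+O(\delta)+o(1)$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}
h(0^+)=h(0^-),\qquad h'(0^+)-h'(0^-)=\vartheta k^3h(0). \label{Junction}
\end{equation}
\emph{These conditions hold for every sequence satisfying (\ref{ThinHyp}).} The metric is continuous, and the jump of its normal derivative is proportional to the linearized Cotton tensor of the induced metric.

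The same calculation shows why the averaging rule gives a different answer. That rule assigns to the product $vh'$ the value $\frac12\vartheta\,[h'(0^+)+h'(0^-)]\,\delta(z)$. For an actual wall, $kvh'=h'-ku$ stays bounded, so the product contains no delta function. The normal derivative is screened inside the wall.

\subsubsection{The reflection and transmission coefficients}

From (\ref{Junction}) we get, locally uniformly in the upper half-plane,
\begin{equation}
a_n(k)\to1+\tfrac i2\vartheta k^2. \label{ThinJost}
\end{equation}
If the supports of $v_n$ lie in a fixed interval, we also have $b_n\to-\frac i2\vartheta k^2$. These limits correspond to the amplitudes (\ref{Thin}).

The real axis needs a separate argument, because for one helicity $p$ changes sign inside a sufficiently thin wall. We now show that \emph{the real-frequency amplitudes converge to (\ref{Thin}) in mean square on every bounded interval of $k$.}

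Fix $K>0$ and choose $\delta$ with $8\delta K^3M\le1$. Suppose first that $v_n$ vanishes for $|z|>\delta$. On $[-\delta,\delta]$ we have
\begin{equation*}
\sup|h_+|^2\le2|h_+(\delta)|^2+4\delta\int_{-\delta}^{\delta}|h_+'|^2dz.
\end{equation*}
For $|k|\le K$, Eq.~(\ref{Flux}) then gives $J_+(-\delta)\ge(1-4KM\beta)\,e^{-2\beta\delta}$. Since $J_+(-\delta)=|a|^2e^{2\beta\delta}-|b|^2e^{-2\beta\delta}$, this means
\begin{equation}
|\mathcal R_n|^2+(1-4KM\beta)\,|\mathcal T_n|^2\le e^{4\beta\delta}.
\end{equation}
Thus the vector $S_n=(\mathcal R_n,\mathcal T_n)$ is analytic and uniformly bounded on a thin rectangle above $[-K/2,K/2]$. By Fatou's theorem it has boundary values almost everywhere, and these obey $|S_n|\le1$.

Let $S$ be the vector (\ref{Thin}). Apply Cauchy's theorem on the rectangle to $S_n-S$ times a polynomial. The integrals over the three upper sides vanish in the limit, by dominated convergence, so $S_n\to S$ weakly in $L^2(-K/2,K/2)$. As $|S|=1$ on the real axis,
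\begin{equation}
\int|S_n-S|^2ds\le\int\left(2-2\Real\,S_n\cdot\bar S\right)ds\to0.
\end{equation}
Finally we restore the tails. By (\ref{ThinHyp}) and (\ref{Volterra}), each tail has $\mathcal R=o(1)$ and $\mathcal T=1+o(1)$, uniformly for real $|k|\le K$. The amplitudes of the central part are bounded by one from either side, so the multiple reflection series changes $S_n$ by $o(1)$. This completes the proof.

\subsection{Gravitational waves propagating through a thick wall}

\subsubsection{The low-frequency limit}

Let $v$ be admissible and $|k|\le k_c/2$. Then $c_+=k^2v^2/2p$ and $c_-=-kv+O(k^2v^2)$. Iterating (\ref{Volterra}), we find
\begin{equation}
a(k)=1-\frac i2k^3\int v^2dz+O(k^4),\qquad \mathcal R=-i\vartheta k^2+o(k^2), \label{Low}
\end{equation}
the second formula being for real $k$. Hence $\mathcal R_{R/L}\simeq\pm i\xi$. This agrees with the leading term of (\ref{Kur}) and is twice that of (\ref{Thin}). The discrepancy found in Ref.~\refcite{MU} is therefore a matter of the order of two limits. Equation (\ref{Kur}) gives the correct leading reflection when $k\to0$ at fixed thickness, and Eq.~(\ref{Thin}) is exact when the thickness goes to zero at fixed $k$.

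\subsubsection{The absorption at critical layers}

Let $k_0$ be real, and suppose that $k_0v=1$ at finitely many points $z_j$, the critical layers. We assume that $v$ is $C^2$ near each of them, with $v'(z_j)\neq0$, and that $1-k_0v$ is bounded away from zero outside their neighborhoods.

On a small interval around $z_j$ define
\begin{equation}
X(z)=\int^z\frac kp\,dy,\qquad g=h-Xu.
\end{equation}
The system (\ref{System}) becomes
\begin{equation}
g'=kpX\,(g+Xu),\qquad u'=-kp\,(g+Xu). \label{gu}
\end{equation}
With $v$ as the integration variable, $X$ is the Cauchy integral of a $C^1$ density and has only a logarithmic singularity. As $k=k_0+i\beta\to k_0$, it converges in $L^2$ and at the ends of the interval. The coefficients of (\ref{gu}) therefore converge in $L^1$. It follows that $u$ converges uniformly, $h$ converges in $L^2$, and $a$ and $b$ have finite limits.

In Eq.~(\ref{Flux}) the term $\beta(1-2sv)|h|^2$ disappears in the limit, while
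\begin{equation*}
\frac{\beta|h'|^2}{|k|^2}=|u|^2\Imag\frac{1}{1/k-v}\to\pi|u|^2\,\delta\!\left(\frac{1}{k_0}-v\right).
\end{equation*}
Integrating across the wall gives $|a|^2-|b|^2=1+\pi\sum_j|u_+(z_j)|^2/|v'(z_j)|$. Equivalently,
\begin{equation}
1-|\mathcal R|^2-|\mathcal T|^2=\pi\sum_j\frac{|u(z_j)|^2}{|v'(z_j)|}, \label{Absorb}
\end{equation}
where $u=\mathcal Tu_+$ belongs to the wave of unit incident amplitude.

The deficit is strictly positive whenever there is a critical layer. Indeed, to the right of the last layer $J_+=1$. If $u_+$ vanished at that layer, then $J_+=\Imag(\bar h_+u_+)$ would tend to zero there, because $h_+$ grows at most logarithmically.

\section{Unstable Modes}\label{Unstable}

If $a(k)=0$ with $\beta>0$, then $h_+$ is proportional to $h_-$ and decays on both sides of the wall. With $q=0$ and $\omega=k$, Eq.~(\ref{Ansatz}) is a solution that grows as $e^{\beta t}$. It is not pure gauge, since $R_{0i0j}=\frac12k^2h_{ij}\ne0$.

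The flux of such a mode vanishes at both infinities. By (\ref{Flux}), $1-2sv$ must then be negative somewhere, so that
\begin{equation}
|\Real k|>k_c/2. \label{Location}
\end{equation}
In particular $k^2$ is not real, and $\omega=\sqrt{q^2+k^2}$ can be taken with positive imaginary part for every real $q$. Superposing small transverse momenta gives square-integrable perturbations that grow exponentially.

Our main result is the following. \emph{For every admissible profile $v\not\equiv0$, the Jost function has infinitely many zeros $k_n$ in the upper half-plane. They tend to infinity and, counted with multiplicity, satisfy}
\begin{equation}
\sum_n\frac{\Imag k_n}{|k_n|^2}=-\frac{1}{2\pi}\int_{-\infty}^{\infty}\frac{\ln|\mathcal T(s)|}{s^2}\,ds=-\frac{1}{2\pi}\int_0^{\infty}\frac{\ln|\mathcal T_R\mathcal T_L|}{s^2}\,ds, \label{SumRule}
\end{equation}
\emph{where the sum and the integrals converge.}

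The proof uses three estimates, which are established in the Appendix.
\begin{itemize}
\item[(E1)] The functions $a$ and $e^{\mp ikz}h_\pm$ are bounded by $C(1+|k|+1/\beta)^C$. Moreover, $\int(\ln^+|a(s+i\beta)|)^2(1+s^2)^{-1}ds\le C$ for all small $\beta$.
\item[(E2)] As $k$ tends to any real point from above, $\liminf|a|\ge1$. Also, $\liminf J_+(z)\ge1$ and $\limsup J_-(z)\le-1$ for every $z$. For type (b), the statement about $J_\pm$ excludes the finitely many points where $1/k$ is a value of $v$.
\item[(E3)] For $k=i\kappa$ and $\kappa\to\infty$, we have $\ln|a|\ge-C\ln^2\kappa$. If $z_0$ is interior to one of the intervals and $v(z_0)\ne0$, then $h_\pm'(z_0)/h_\pm(z_0)=\mp\kappa\,(1+o(1))$.
\end{itemize}

\subsection{The sum rule}

By (E1), $a$ is polynomially bounded in each half-plane $\Imag k\ge\beta$. There, $\ln|a|$ is at most the Poisson integral of $\ln^+|a(s+i\beta)|$. Letting $\beta\to0$ and using the second part of (E1), we see that $\ln|a|$ is majorized in the whole upper half-plane by the Poisson integral of a function.

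Analytic functions with this property form the Smirnov class. They have boundary values almost everywhere and obey the canonical factorization \cite{RR}
\begin{equation}
\ln|a(k)|=\sum_n\ln\left|\frac{k-k_n}{k-\bar k_n}\right|+\frac\beta\pi\int\frac{\ln|a(t)|\,dt-d\sigma(t)}{|t-k|^2}-\tau\beta. \label{Factor}
\end{equation}
Here the sum and the integral converge absolutely, $\sigma$ is a nonnegative singular measure, and $\tau\ge0$.

If $\sigma\ne0$, then $a$ would tend to zero at some real points, contrary to (E2). If $\tau>0$, then $\ln|a(i\kappa)|\le-\tau\kappa+o(\kappa)$, contrary to (E3). Thus $\sigma=0$ and $\tau=0$. By (E2), we also have $\ln|a(t)|\ge0$, and the zeros cannot accumulate at a real point.

Now put $k=i\kappa$ in (\ref{Factor}), divide by $\kappa$ and let $\kappa\to0$. The left-hand side tends to zero by (\ref{Low}). The sum tends to $-2\sum_n\Imag k_n/|k_n|^2$, because the zeros stay away from the origin. The integral term tends to $\pi^{-1}\int t^{-2}\ln|a(t)|\,dt$, which is finite by (\ref{Low}). This proves (\ref{SumRule}), the last form following from $|\mathcal T_R(-s)|=|\mathcal T_L(s)|$.

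At this stage the instability is already evident. Without zeros, (\ref{Factor}) would give $|a|\ge1$ everywhere. But (\ref{Low}) gives $a(i\kappa)=1-\frac12\kappa^3\int v^2dz+O(\kappa^4)$, whose modulus is smaller than one for small $\kappa$.

\subsection{The number of modes}

Suppose that there were only finitely many zeros. We will contradict the positivity of a spectral measure, by an argument in the spirit of the theory of generalized Nevanlinna functions \cite{KL}.

Choose $z_0$ as in (E3), and consider the Green's function at coincident points,
\begin{equation}
m(k)=\frac{i\,h_+h_-}{2a}\bigg|_{z_0}=\left(\frac{u_-}{h_-}-\frac{u_+}{h_+}\right)^{-1}\bigg|_{z_0},\qquad \Imag m=\frac{J_+|h_-|^2-J_-|h_+|^2}{4|a|^2}.
\end{equation}
It has three properties.
\begin{itemize}
\item By (\ref{Factor}), $1/a$ is bounded away from its finitely many poles. By (E1), $m$ is then polynomially bounded in $|k|$ and $1/\beta$ away from those poles.
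\item By (E2), $\Imag m\ge0$ near the real axis.
\item By (E3), $m(i\kappa)\sim i/2p(z_0)$, so $km(k)\to-i/2v(z_0)$ along the imaginary axis.
\end{itemize}
For type (b), $m$ is meromorphic and may have real poles at the exceptional points $t_j$ of (E2). We remove them by multiplying $m$ by powers of $(k-t_j)^2/(k^2+1)$. This preserves the sign of $\Imag m$ on the real axis and the limit at $i\infty$, and adds only a pole at $k=i$.

Let $r(k)$ be the sum of the principal parts of $m$ in the upper half-plane, and set $F(k)=m(k)-r(k)-\overline{r(\bar k)}$. The subtracted function is real on the real axis, and its product with $k$ has a real limit at infinity. Therefore $F$ is analytic and polynomially bounded in $|k|$ and $1/\beta$, the boundary value of $\Imag F$ is $\pi$ times a nonnegative tempered measure $\mu$, and
\begin{equation}
\lim_{\kappa\to\infty}i\kappa F(i\kappa)\quad\text{is finite and not real.} \label{NonReal}
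\end{equation}

Let $n\ge0$ be the least integer for which $d\nu=(1+t^2)^{-n}d\mu$ is a finite measure. The subtracted dispersion relation is
\begin{equation}
F(k)=(1+k^2)^n\int\frac{d\nu(t)}{t-k}+\Pi(k),
\end{equation}
with $\Pi$ a real polynomial. Indeed, the difference between $F$ and the first term has real boundary values, so it extends by reflection to an entire function of polynomial growth.

If $n\ge1$, this gives
\begin{equation*}
\Imag F(i\kappa)=\kappa(1-\kappa^2)^{n-1}I(\kappa)+\text{an odd polynomial in }\kappa,\qquad I(\kappa)=\int\frac{1+t^2}{t^2+\kappa^2}\,d\nu.
\end{equation*}
Here $I\to0$, while $\kappa^2I\to\infty$ because $n$ is minimal. The first term is thus much smaller than $\kappa^{2n-1}$ and much larger than $\kappa^{2n-3}$. No odd polynomial can cancel it down to $O(1/\kappa)$, as (\ref{NonReal}) requires.

Hence $n=0$. Then $F(i\kappa)\to0$ forces $\Pi=0$, and $i\kappa F(i\kappa)\to-\mu(\mathbb R)$, which is real. This contradicts (\ref{NonReal}) and completes the proof of the main result.

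\subsection{The growth rates}

\subsubsection{The thin wall case}

Let $\tilde\theta\ne0$. By (\ref{ThinJost}) and Hurwitz's theorem, exactly one zero of $a_n$ converges to
\begin{equation}
k_\ast=\frac{\operatorname{sgn}\vartheta+i}{\sqrt{|\tilde\theta|}}, \label{kstar}
\end{equation}
and all the others leave every compact subset of the upper half-plane. A thin wall of any shape therefore has a mode with $e$-folding time $|\tilde\theta|^{1/2}$. As a check, the limiting amplitude (\ref{Thin}) satisfies (\ref{SumRule}), with both sides equal to $|\tilde\theta|^{1/2}/2$.

\subsubsection{The weakly coupled case}\label{Weak}

Now let $v(z)=w(z/d)/k_c$, where $w$ is a fixed $C^2$ function with $\max w=\max|w|=1$ and with $w$, $w'$ and $w''$ integrable. The dimensionless coupling is $\varepsilon=1/(k_cd)$. Fix the ratio $k_0/k_c>1$ so that $k_0v=1$ has exactly two roots $z_1<z_2$, both simple, and define
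\begin{equation}
L=z_2-z_1,\qquad \ell=L+\left|\frac{v}{v'}\right|_{z_1}+\left|\frac{v}{v'}\right|_{z_2}.
\end{equation}
We claim that, \emph{as $\varepsilon\to0$,}
\begin{equation}
a(k_0+\zeta)=1+4\,e^{2i(k_0L+\zeta\ell)}+O(\varepsilon\ln\varepsilon^{-1}), \label{Cavity}
\end{equation}
\emph{uniformly for $\zeta d$ in compact subsets of the upper half-plane.}

To prove this we set $d=1$ and $k=k_0+\zeta$, so that $|k|$ is of order $1/\varepsilon$. As in Ref.~\refcite{KST}, the function $f=\sqrt p\,h$ satisfies
\begin{equation}
f''+k^2f=Wf,\qquad W=\frac{p''}{2p}-\frac{p'^2}{4p^2}.
\end{equation}
Since $p$ avoids the negative real axis, $\sqrt p\to1$ at both infinities, and this equation has the same Jost function $a$. Introduce the complex points
\begin{equation}
\hat z_j=z_j-\frac{p(z_j)}{p'(z_j)}=z_j-\frac{\zeta}{k}\,\frac{v(z_j)}{v'(z_j)}.
\end{equation}
They lie at a distance of order $\varepsilon$ from the real axis, $\hat z_1$ below it and $\hat z_2$ above it.

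Near $z_j$ we have $p=p'(z_j)(z-\hat z_j)+O((z-z_j)^2)$, and so $p'/p=(z-\hat z_j)^{-1}+O(1)$. Away from these points, $p$ is bounded away from zero. Let $W_0=-\frac14(z-\hat z_j)^{-2}$, with $j=1$ to the left of the midpoint of $[z_1,z_2]$ and $j=2$ to its right. Then
\begin{equation*}
\int|W-W_0|\,dz=O(\ln\varepsilon^{-1}),\qquad \int|W_0|\,dz=O(|k|).
\end{equation*}
The Volterra equation for $e^{-ikz}f_+$ has a kernel bounded by $|W|/|k|$. Replacing $W$ by $W_0$ thus changes $a$ by $O(\varepsilon\ln\varepsilon^{-1})$.

The potential $W_0$ is solved by $\Phi(t)=e^{i\pi/4}\sqrt{\pi t/2}\,H_0^{(1)}(t)$, which behaves as $e^{it}$ for $t\to+\infty$. On their respective half-lines, the Jost solutions are
\begin{equation*}
f_+=e^{ik\hat z_2}\,\Phi\big(k(z-\hat z_2)\big),\qquad f_-=e^{-ik\hat z_1}\,\Phi\big(-k(z-\hat z_1)\big).
\end{equation*}
On the way to the midpoint, both arguments pass below the origin. The relation $H_0^{(1)}(te^{-i\pi})=2H_0^{(1)}(t)+H_0^{(2)}(t)$ \cite{DLMF} gives $\Phi(t)=e^{it}-2ie^{-it}+O(\varepsilon)$ at the midpoint, and likewise for the derivative. There we have
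\begin{equation}
f_+\simeq e^{ikz}-2i\,e^{2ik\hat z_2}e^{-ikz},\qquad f_-\simeq e^{-ikz}-2i\,e^{-2ik\hat z_1}e^{ikz}.
\end{equation}
Their Wronskian, divided by $2ik$, is $1+4e^{2ik(\hat z_2-\hat z_1)}+O(\varepsilon)$. Since $k(\hat z_2-\hat z_1)=k_0L+\zeta\ell$, Eq.~(\ref{Cavity}) follows.

By Rouch\'{e}'s theorem, the zeros in this region are simple and lie at
\begin{equation}
k=k_0+\frac{(n+\frac12)\pi-k_0L}{\ell}+i\,\frac{\ln2}{\ell}+O\!\left(\frac{\varepsilon\ln\varepsilon^{-1}}{d}\right),\qquad n\in\mathbb Z. \label{Tower}
\end{equation}
The interpretation is simple. Between the two layers $p<0$, and the wave carries negative energy. Each layer reflects it back with twice its amplitude, so the wall acts as a laser cavity. Weakening the coupling moves the modes to higher frequency but does not reduce their growth rate.

\section{Some Phenomenological Estimations}\label{Pheno}

\subsection{The axion wall case}

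For the kink $\theta=\frac12\tilde\theta\tanh(z/d)$ we have $k_c=2d/|\tilde\theta|$. When $|\tilde\theta|\ll d^2$, Sec.~\ref{Weak} applies. Writing $k_0=k_c\cosh^2y$, we find $\ell=d\,(2y+\coth y)$. The rate $\ln2/\ell$ is largest at $k_0=\frac32k_c$, where
\begin{equation}
\Imag k=\frac{\ln2}{d\,[\sqrt3+\ln(2+\sqrt3)]}\simeq\frac{0.227}{d}.
\end{equation}

The benchmark of Ref.~\refcite{KST} has $d=1\ \mathrm{MeV}^{-1}$ and $k_c\simeq10^{-21}$ eV. This gives $|\tilde\theta|\simeq2\times10^{15}\ \mathrm{eV}^{-2}\gg d^2$, which is the thin wall regime. The mode (\ref{kstar}) would then grow in about $3\times10^{-8}$ s. Its frequency is thirteen orders of magnitude above $k_c$, so this number shows that the model cannot be extrapolated that far.

\subsection{The condensed matter case}

For a topological superconductor with gap $\Delta$ and Fermi velocity $v_F$, Ref.~\refcite{MU} estimates $\tilde\theta=(\hbar v_F/\Delta)^2/12$. Take a linear layer whose thickness is the coherence length $\hbar v_F/\Delta$. Then (\ref{Location}) places all unstable modes above $6\Delta/\hbar$, outside the range of the effective theory. Frequencies well below the gap are described by (\ref{Low}), which confirms the leading reflection amplitude used in that reference.

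\section{Summary and Final Comments}\label{Summary}

We have extended the scattering of gravitational waves in CS gravity from particular walls to general planar profiles. A thin wall has the junction conditions (\ref{Junction}) whatever its shape. The zero-thickness result for the linear layer is therefore universal, while the sharp wall amplitudes (\ref{Kur}) are not the limit of any family of walls of bounded total variation. A smooth wall absorbs the wave above the critical frequency, according to (\ref{Absorb}).

Every nontrivial admissible wall is linearly unstable, with infinitely many growing modes. The sum rule (\ref{SumRule}) shows that any loss of transmission at real frequencies must be accompanied by such modes. Their growth rates are given by (\ref{kstar}) and (\ref{Tower}) in the two limiting regimes.

These results have limits. They concern the linearized equations on flat space, and we have not shown that the modes extend to nonlinear solutions, where the Pontryagin constraint has to be imposed. The proof of instability does not cover profiles in which $\theta'$ has both strictly monotonic pieces and nonzero plateaus. Finally, by (\ref{Location}) there is no growing tensor mode with $|\Real k|\le k_c/2$. Our theorem thus does not imply that an ultraviolet completion is unstable. It implies that a stable completion must depart from CS gravity no later than the first of these modes.

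\appendix

\section{Estimates for the Jost Solutions}

Throughout, $v$ is admissible and nonzero, and $P=1+V|k|$, so that $|p|\le P$.

\subsection{Upper bounds}\label{AppUpper}

Let $I$ be an interval on which $v$ is continuous and monotonic, and put $\Lambda(I)=\int_I|dp/p|$. For any solution, the functions $f_{1,2}=\frac12e^{-ikz}(h\pm h'/ik)$ satisfy the Stieltjes equations
\begin{equation}
df_1=-\frac{dp}{2p}(f_1-f_2),\qquad df_2=-2ikf_2\,dz+\frac{dp}{2p}(f_1-f_2).
\end{equation}
We integrate from right to left and use $|e^{2ik(y-z)}|\le1$ for $y\ge z$. Gronwall's inequality shows that $|f_1|+|f_2|$ grows by at most a factor $e^{\Lambda(I)}$. It also shows that, if $(f_1,f_2)=(1,0)$ at the right end, then
\begin{equation}
|f_1-1|+|f_2|\le e^{\Lambda(I)}-1\quad\text{on }I. \label{WKB}
\end{equation}
The mirror statements hold from left to right.

The coefficient $p$ moves monotonically along a straight line. If $|p|\ge\eta$ on $I$, with $\eta\le1$, then
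\begin{equation}
\Lambda(I)\le2+2\ln(P/\eta). \label{Lambda}
\end{equation}
Converting between $h'/k$ and $u$ at the two ends costs a further factor $P/\eta$. So the norm of the continuous vector $e^{-ikz}(h,u)$ grows across $I$ by at most $C(P/\eta)^3$. Taking $\eta=\beta/|k|$ on each of the finitely many intervals proves the first part of (E1).

For the second part, note that $a$ is bounded for $|k|\le k_c/2$. It remains to consider the ranges $K\le|s|\le2K$, with $K\ge k_c/4$ and $\beta\le k_c/8$. The set where $|v|\ge1/(6K)$ has length at most $CK$, and outside it $|p|\ge1/2$. It consists of a bounded number of intervals $I$ on which $v$ is continuous and monotonic.

For each such $I$, let $\nu$ be the image of $dz$ under $v$, and define
\begin{equation}
\mathcal C(k)=\int_I\frac kp\,dz=\int\frac{d\nu(t)}{1/k-t},\qquad \mathcal M(k)=\sup_{\rho>0}\frac{\nu\{t:|t-1/k|\le\rho\}}{\rho}.
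\end{equation}
Set $D=2+|k|+\sum_I(|\mathcal C|+\mathcal M)$ and $\eta=D^{-2}$. We claim that $|a|\le CD^C$.

The part of $I$ where $|p|\le\eta$ is an interval $I_\eta$ of length at most $\mathcal M\eta/|k|$. Let $X(z)$ be the integral of $k/p$ from its left end. Along $I$, the modulus $|p|$ first decreases and then increases. Hence either $X(z)$ or $\mathcal C-X(z)$ is an integral over points where $|p|\ge|p(z)|$. Splitting that integral into dyadic shells of $|t-1/k|$, each of which contributes at most $2\mathcal M$, we get
\begin{equation*}
|X(z)|\le CD\ln\frac{CD}{|p(z)|}.
\end{equation*}
At the right end of $I_\eta$, the quantity $\mathcal C-X$ is an integral over points where $|p|\ge\eta$, so $|X|\le CD^2$ there. It also follows that
\begin{equation*}
\int_{I_\eta}|kp|(1+|X|)^2dz\le CD^3\eta^2\ln^2(CD/\eta)\le C.
\end{equation*}
By (\ref{gu}), the vector $(h,u)$ grows across $I_\eta$ by at most $CD^2$. On the remaining intervals $|p|\ge\eta$, and the bound $C(P/\eta)^3$ applies. This proves the claim.

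The function $\mathcal C$ maps the upper half-plane into itself, and $|\mathcal C(i+i\beta)|\le CK$. The function $\mathcal M$ is bounded by a constant times the Hardy-Littlewood maximal function of $\nu$ at $\Real(1/k)$, and $|\partial_s\Real(1/k)|\ge1/(CK^2)$. We apply the weak-type inequalities of Kolmogorov and of Hardy and Littlewood \cite{Koosis}. They show that the set of $s$ in our range where $|\mathcal C|+\mathcal M>y$ has measure at most $CK^3/y$, uniformly in $\beta$. Therefore
\begin{equation*}
\int_{K\le|s|\le2K}\ln^2D\,ds\le CK\ln^2(2+K).
\end{equation*}
Summing over dyadic $K$ with the weight $K^{-2}$ completes the proof of (E1).

\subsection{The real axis}

For type (b), the solutions are meromorphic in $k$, with poles only where $1/k$ is a value of $v$. At all other real points $J_\pm=\pm1$, so $|a|\ge1$ by (\ref{Reverse}). Since $a$ is meromorphic, $\liminf|a|\ge1$ at the exceptional points too.

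For type (a), fix a real $k_0$ and a point $z_0$. The case $k_0=0$ is regular, so let $k_0\ne0$. Choose $Z>z_0$ with $|k_0v|\le1/4$ for $z\ge Z$. On that half-line (\ref{Volterra}) is continuous up to $k_0$. Thus $h_+(Z)$ and $u_+(Z)$ stay bounded, and $J_+(Z)\to1$ as $k\to k_0$.

Suppose that $J_+(z_0)\le1-\delta$, for some $\delta>0$, along a sequence $k\to k_0$. Integrating (\ref{Flux}) over $[z_0,Z]$, we find, in the $L^2$ norm of that interval,
\begin{equation*}
\|h_+'\|\le C\|h_+\|,\qquad \|h_+\|^2\ge\frac{\delta}{C\beta}\to\infty.
\end{equation*}
So $h_+/\|h_+\|$ is bounded in $H^1$. A subsequence converges uniformly, and weakly in $H^1$, to a function $\psi$ with $\|\psi\|=1$ and $\psi(Z)=0$. Also $u_+(Z)/\|h_+\|\to0$. Passing to the limit in (\ref{System}), with $p_0=1-k_0v$, we obtain
\begin{equation}
p_0(z)\,\psi'(z)=k_0^2\int_z^Zp_0\,\psi\,dy. \label{Limit}
\end{equation}

Let $z_\ast$ be the smallest point such that $\psi=0$ on $[z_\ast,Z]$. Since $\psi\not\equiv0$, we have $z_\ast>z_0$. On a short interval to the left of $z_\ast$, the function $p_0$ does not vanish, and $|p_0(y)|\le C|p_0(z)|$ for $z<y<z_\ast$. This is clear if $p_0(z_\ast^-)\neq0$, and otherwise it follows from the strict monotonicity of $v$.

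Equation (\ref{Limit}) then gives $|\psi'(z)|\le C\int_z^{z_\ast}|\psi|\,dy$. Hence $\psi$ vanishes on a short interval to the left of $z_\ast$, a contradiction. We conclude that $\liminf J_+(z_0)\ge1$. The mirror argument gives $\limsup J_-(z_0)\le-1$, and (\ref{Reverse}) completes the proof of (E2).

\subsection{The imaginary axis}

Let $k=i\kappa$, so that $\Real p=1$, and put $Q_\pm=ph_\pm'/h_\pm$. Every solution satisfies
\begin{equation}
(\bar h\,ph')'=p\left(|h'|^2+\kappa^2|h|^2\right). \label{Passive}
\end{equation}
Hence $-\Real(\bar h_+ph_+')$ at $z$ equals $E=\int_z^\infty(|h_+'|^2+\kappa^2|h_+|^2)\,dy>0$. In particular, $h_+$ has no zeros.

Apply the inequality $\int_z^\infty(|f'|^2+\kappa^2|f|^2)\,dy\ge\kappa|f(z)|^2$ to $f=h_+$ and to $f=ph_+'$. This gives $E\ge\kappa|h_+|^2$ and $E\ge|ph_+'|^2/\kappa P^2$. Together with $E\le|Q_+||h_+|^2$ and the mirror statements, we obtain
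\begin{equation}
\mp\Real Q_\pm\ge\kappa,\qquad |Q_\pm|\le\kappa P^2. \label{Qbounds}
\end{equation}

Consider an interval $I=(y_1,y_2)$ as in \ref{AppUpper}, with $\Lambda(I)\le1/4$. Let $\phi$ be the solution with $\phi=1$ and $\phi'=\kappa$ at $y_1^+$, and put $Q_\phi=p\phi'/\phi$. The mirror form of (\ref{WKB}) gives $|\phi(y_2)|\ge\frac12e^{\kappa(y_2-y_1)}$, and (\ref{Passive}) gives $\Real Q_\phi(y_2)>0$. The Wronskian $h_+\phi\,(Q_\phi-Q_+)$ is constant. Comparing its values at the two ends with the help of (\ref{Qbounds}), we get
\begin{equation}
|h_+(y_1)|\ge\frac{e^{\kappa(y_2-y_1)}}{4P^2}\,|h_+(y_2)|. \label{Step}
\end{equation}

Since $|p|\ge1$, Eq.~(\ref{Lambda}) allows us to cut the line at $N=O(\ln\kappa)$ points $y_1<\dots<y_N$, including the ends of the original intervals, so that $\Lambda\le1/4$ on every piece. On the two infinite pieces, (\ref{WKB}) gives $|h_+(y_N)|\ge\frac12e^{-\kappa y_N}$ and $|h_-(y_1)|\ge\frac12e^{\kappa y_1}$. By (\ref{Jost}), (\ref{Qbounds}) and (\ref{Step}),
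\begin{equation}
|a|=\frac{|h_+h_-|\,|Q_--Q_+|}{2\kappa}\ge|h_+(y_1)h_-(y_1)|\ge\frac14\,(4P^2)^{1-N}.
\end{equation}
This is the first part of (E3).

For the second part, fix a small $\delta>0$. On the imaginary axis $|dp/p|\le|dv/v|$, so there is an interval $I=(z_0,y)$ with $\Lambda(I)\le\delta$ for all $\kappa$. Now let $\phi$ be the solution with $\phi=1$ and $\phi'=-\kappa$ at $y$. By (\ref{WKB}),
\begin{equation*}
|\phi(z_0)|\ge\tfrac12e^{\kappa(y-z_0)},\qquad \frac{\phi'(z_0)}{\phi(z_0)}=-\kappa\,(1+O(\delta)).
\end{equation*}
The constancy of the Wronskian, together with (\ref{Qbounds}) and (\ref{Step}), gives
\begin{equation*}
|Q_+-Q_\phi|(z_0)\le C\kappa P^4e^{-2\kappa(y-z_0)}\to0.
\end{equation*}
As $\delta$ is arbitrary, $h_+'(z_0)/h_+(z_0)=-\kappa\,(1+o(1))$. The statement for $h_-$ is the mirror image, and (E3) is proved.

\end{document}
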